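\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathop{}\!{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbf b}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\newcommand{\Ext}{\Omega^{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathsf C}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Counting negative NP eigenvalues]{Counting the negative eigenvalues of the\\ Neumann--Poincar\'e operator on convex domains}
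\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozenblum asked whether the geometry of a convex domain in $\R^3$ tells how many
negative eigenvalues its Neumann--Poincar\'e operator has. For smooth convex
domains of finite type, and in particular for real-analytic ones, we determine
this number up to constant factors and an error controlled by the Willmore
energy. The answer is the Dirichlet integral of the logarithm of the mean
curvature, plus an integral that detects thin parts of the domain. The constants
are invariant under affine maps, and for domains defined by a convex polynomial
they depend only on the degree. The same formula gives the decay rate of the
negative eigenvalues, which is always $O(j^{-3})$. We also find the order of the
counting function for domains with a flat face and a regular profile at its rim,
in response to a question of Goffeng, Helsing, and Sundqvist.
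\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Neumann--Poincar\'e (NP) operator describe the
electrostatic resonances of a body; see the survey~\cite{AKMP}. In dimension
three they obey a Weyl law with a local coefficient. The negative eigenvalues of
a convex domain are invisible in that law, and this paper is about counting them.
We take up two questions from the work of Goffeng, Helsing, and
Sundqvist~\cite{GHS}. The first is due to Rozenblum: \emph{does the geometry of a
strictly convex domain tell whether there are negative eigenvalues, and how
many?} The second asks \emph{how the negative eigenvalues decay when the boundary
has a flat face and is positively curved elsewhere}.

Ahner~\cite{Ahner} found a negative eigenvalue on an oblate spheroid. Miyanishi
and Rozenblum~\cite{MR} proved that smooth surfaces with positive principal
curvatures have finitely many. For any smooth convex surface, their Weyl law shows
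that the $j$th negative eigenvalue is $o(j^{-1/2})$, while the $j$th positive one
has order $j^{-1/2}$. The remainder in this law was recently improved for
positively curved surfaces~\cite{JKM}. Ando, Kang, Lee, and
Miyanishi~\cite{AKLM} showed that negative eigenvalues become arbitrarily
numerous as an ellipsoid is flattened. In~\cite{GHS} it is proved that a flat
face gives infinitely many, that a body flattened by a factor $R$ has at least
$cR^2$, and that a condition on the Hessian of a defining function excludes them.

These results leave open how large the number can be. We prove upper bounds in
geometric terms, together with lower bounds that match them.

\subsection{Setup of the spectral problem}

Let $\Omega\subset\R^3$ be a bounded convex domain with $C^{1,1}$ boundary
$\Sigma$, outward normal $n$, and exterior $\Ext=\R^3\setminus\overline\Omega$.
As in~\cite{GHS}, we put
\[
 S\varphi(x)=-\frac1{4\pi}\int_\Sigma\frac{\varphi(y)}{\abs{x-y}}\dd S_y,
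 \qquad
 K\varphi(x)=\frac1{2\pi}\int_\Sigma\frac{n_y\cdot(y-x)}{\abs{x-y}^3}\varphi(y)\dd S_y .
\]
The NP operator $K^*$ is compact and self-adjoint on $H^{-1/2}(\Sigma)$ with the
inner product $(\varphi,\varphi')_*=\ip{\varphi,-S\varphi'}$; see~\cite{KPS}.
Its negative eigenvalues, repeated according to multiplicity, are denoted by
$\lambda_1^-\le\lambda_2^-\le\dotsb$, and
\[
 N(\lambda)\coloneqq\#\set{j:\lambda_j^-<-\lambda},\qquad\lambda\ge0 .
\]
Thus $N_-(K^*)\coloneqq N(0)$ is the total number of negative eigenvalues.

We write $\mathsf g$ and $A\ge0$ for the first and second fundamental forms,
$H=\operatorname{tr}A$ for the mean curvature, and $W=\int_\Sigma H^2\dd S$ for
the Willmore energy. The \emph{inner radius} $\rho(x)$ is the radius of the
largest ball in $\Omega$ that touches $\Sigma$ at $x$. Note that $\rho H\le2$.

\subsection{Main results}

A \emph{finite type family} is a compact set $\mathcal F\subset C^\infty(\R^3)$
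of convex functions with two properties: the sets $\set{F<0}$ are nonempty and
lie in a fixed ball, and no restriction of any $F\in\mathcal F$ to a line has a
zero of infinite order. Let $\mathcal A(\mathcal F)$ consist of \emph{all images
of the sets $\set{F<0}$ under invertible affine maps}. There are two basic
examples.
\begin{itemize}
\item A smooth bounded convex domain is \emph{of finite type} if no line has
contact of infinite order with its boundary. This is automatic for real-analytic
boundaries. A suitable convex function of its gauge forms a family with one
element.
\item All bounded domains $\set{F<0}$ with $F$ a convex polynomial of degree at
most $d$ belong to a single class $\mathcal A(\mathcal F)$. Indeed, by John's
theorem we can normalize so that $F\le0$ on $B(0,1)$, $F\ge0$ outside $B(0,3)$,
and $\sup_{B(0,3)}\abs F=1$.
\end{itemize}
Define
\begin{equation}\label{eq:G}
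 G(\lambda)\coloneqq
 \int_\Sigma\min\Bigl\{\frac{\abs{\nabla H}}H,\frac H\lambda\Bigr\}^2\dd S
 +\int_\Sigma\frac1{\rho^2}\log_+^2\frac1{\rho H+\lambda}\dd S .
\end{equation}
Here $\log_+=\max\set{\log,0}$, and for $\lambda=0$ the minimum is
$\abs{\nabla H}/H$. On a boundary of finite type, $H>0$ almost everywhere.

\begin{theorem}\label{thm:main}
For every finite type family $\mathcal F$ there are $C,\lambda_0>0$ such that
\[
 C^{-1}G(\lambda)-CW\le N(\lambda)\le C\,G(\lambda)+CW
\]
for all $\Omega\in\mathcal A(\mathcal F)$ and $0\le\lambda\le\lambda_0$. In
particular, as an estimate in $(0,\infty]$,
\[
 N_-(K^*)+W\asymp
 \int_\Sigma\Bigl(\abs{\nabla\log H}^2+\frac1{\rho^2}\log_+^2\frac1{\rho H}+H^2\Bigr)\dd S .
\]
\end{theorem}

The two integrals in~\eqref{eq:G} correspond to the two mechanisms proposed
in~\cite{GHS}, namely nearly flat parts of the boundary and short chords. The
theorem gives the size of each, and shows that up to $O(W)$ eigenvalues there is
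no third one. For instance, flattening a positively curved body by a factor $R$
produces $\asymp R^2\log^3R$ negative eigenvalues (Example~\ref{ex:flatten}).
When no affine distortion is applied, only the first integral matters.

\begin{corollary}\label{cor:main}
Uniformly for $\Omega=\set{F<0}$ with $F\in\mathcal F$,
\[
 1+N_-(K^*)\asymp1+\int_\Sigma\abs{\nabla\log H}^2\dd S .
\]
If $\Omega$ is of finite type and $H$ has a zero, then
$e^{-Cj}\le\abs{\lambda_j^-}\le Cj^{-3}$ for all $j$.
\end{corollary}

The exponential rate is attained, and the exponent $3$ cannot be increased; see
Example~\ref{ex:points}.

Our second theorem concerns flat faces. Suppose that $\Sigma$ contains at least
one and at most finitely many disjoint closed flat faces, and is smooth with
positive principal curvatures away from them. Each face $\Gamma$ is assumed to be
bounded by a smooth curve of positive curvature, its \emph{rim}. In coordinates
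$(y,z)\in\R^2\times\R$ with $\Gamma\subset\set{z=0}$, we assume that just outside
the rim $\Sigma$ is the graph
\[
 z=-\psi(\mathsf d(y)).
\]
Here $\mathsf d$ is smooth near the rim, vanishes on it, and has positive outward
derivative. The \emph{profile} $\psi$, common to all faces, is smooth and positive
for small $s>0$. We call it \emph{regular} if its order of vanishing
$k(s)=s\psi'(s)/\psi(s)$ satisfies
\begin{equation}\label{eq:profile}
 k\ge2,\qquad k'\le0,\qquad\abs{k^{(j)}(s)}\le C_js^{-j}k(s)\quad(j\ge1).
\end{equation}

\begin{theorem}\label{thm:face}
Let $\Omega$ be as above, with a regular profile, and define $s_\lambda$ by
$\psi(s_\lambda)=\lambda s_\lambda$. Then
\[
 N(\lambda)\asymp\frac{k(s_\lambda)^2}{s_\lambda}\qquad\text{as }\lambda\downarrow0 .
\]
\end{theorem}

For the smooth profiles $\psi=\exp(-s^{-a})$, $a>0$, this gives
$\log(1/\abs{\lambda_j^-})\asymp j^{a/(2a+1)}$. So the question in~\cite{GHS} has
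no universal answer: the rate is set by the way the surface leaves the face. For
$\psi=s^p$, $p\ge2$, we get $\abs{\lambda_j^-}\asymp j^{1-p}$. The ``cheese''
of~\cite{GHS} has $p=2$, with $\mathsf d$ the square root of the depth, and hence
$\abs{\lambda_j^-}\asymp1/j$.

\begin{remark}
We determine orders of magnitude and not leading coefficients. When $G(0)$ is at
most a constant times $W$, as happens for long rods, Theorem~\ref{thm:main} gives
only an upper bound. In particular, it does not locate the exact threshold at
which the first negative eigenvalue appears. Some dependence of the constants on
$\mathcal F$ is unavoidable. A rapidly oscillating, $C^2$-small perturbation of
the sphere has no negative eigenvalues~\cite[Proposition~5.3]{GHS}, although
$\int\abs{\nabla\log H}^2$ can be arbitrarily large.
\end{remark}

\subsection{The method and its sources}

For the upper bound we reflect an exterior harmonic function into $\Omega$ and
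compare energies. This idea goes back to Ahlfors~\cite{Ahlfors} in the plane, and
Nguyen~\cite{Nguyen} used reflections to treat positively curved interfaces in
higher dimensions. Our main difficulty is that one principal curvature may be far
smaller than the other. We therefore reflect along the surface flow given by
Nahm's equations, whose link to harmonic functions is due to Ward~\cite{Ward} and
Hoppe~\cite{Hoppe}. Its errors respect the anisotropy of the caps of $\Sigma$, in
the sense of Bruna, Nagel, and Wainger~\cite{BNW}. We remove these errors by
imposing linear conditions on the cells of a covering, in the tradition
of~\cite{Roz,Fef}.

For the lower bound we use fields of dipole layers. The comparison with a
half-space is taken from~\cite{GHS}. The logarithmic divergence in
Lemma~\ref{lem:model} is the borderline case of the scaling
in~\cite[Example~4.8]{GHS}.

\subsection{Contents of the paper}

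Section~\ref{sec:energy} contains the energy test and two lemmas used with it.
Section~\ref{sec:geometry} describes the local geometry of domains of finite
type. The upper and lower bounds of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:upper} and~\ref{sec:lower}. Theorem~\ref{thm:face} is proved in
Section~\ref{sec:face}. Section~\ref{sec:examples} contains the proof of
Corollary~\ref{cor:main} and the examples.

The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on
$\mathcal F$. In the proof of Theorem~\ref{thm:face} they depend only on
$\Omega$. A \emph{condition} means the vanishing of one linear functional.

\section{The energy test}\label{sec:energy}

For $f\in H^{1/2}(\Sigma)$, let $\Ein(f)$ and $\Eout(f)$ be the Dirichlet
energies of the harmonic extensions of $f$ to $\Omega$ and to $\Ext$, the latter
vanishing at infinity. These extensions minimize the energy. If $f=S\varphi$,
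then $\Eout-\Ein=(K^*\varphi,\varphi)_*$ and
$\Eout+\Ein=(\varphi,\varphi)_*$; see~\cite{KPS} or~\cite[Section~2]{GHS}. Let
$0\le\lambda\le1/8$ from now on, and put $\gamma=(1+\lambda)/(1-\lambda)$. By the
min--max principle,
\begin{equation}\label{eq:minmax}
 N(\lambda)=\sup\set{\dim V:\ \Ein>\gamma\Eout\text{ on }V\setminus\set0}.
\end{equation}
In particular, if $\mathsf n$ conditions on $f$ ensure
$\Eout-\Ein\ge-\lambda\Eout$, then $N(\lambda)\le\mathsf n$.

For lower bounds we use a dual form of~\eqref{eq:minmax}. Let $f$ be a compactly
supported $C^2$ density on a smooth oriented surface, with support in
$\overline\Omega$. Its double-layer potential is
\[
 v(p)=\frac1{4\pi}\int\frac{n_y\cdot(y-p)}{\abs{p-y}^3}f(y)\dd S_y .
\]
Let $\bb_f=\nabla v$, computed off the surface. The normal derivative of $v$ has
no jump, so $\bb_f\in L^2(\R^3)$ is divergence free. Finite sums of such fields
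are called \emph{test fields}, and the supports of the densities are their
\emph{sources}. Put
\[
 q(\bb)=\int_{\Ext}\abs\bb^2-\int_\Omega\abs\bb^2,\qquad
 \norm\bb^2=\int_{\R^3}\abs\bb^2 .
\]

\begin{lemma}\label{lem:test}
\textup{(a)} If $V$ is a space of test fields and $q(\bb)>\lambda\norm\bb^2$ on
$V\setminus\set0$, then $N(\lambda)\ge\dim V$.

\textup{(b)} There is an absolute constant $C_0$ with the following property. Let
the balls $B(x_\nu,2R_\nu)$ be disjoint, and let $V_\nu$ be spaces of test fields
with sources in $B(x_\nu,R_\nu/2)$. If
\[
 q(\bb)>\lambda\norm\bb^2+C_0\int_{\abs{p-x_\nu}>R_\nu}\abs\bb^2
 \qquad\text{on }V_\nu\setminus\set0,
\]
then $N(\lambda)\ge\sum_\nu\dim V_\nu$.
\end{lemma}

\begin{proof}
Let $v$ have finite energy in $\Ext$, vanish at infinity, and have trace $g$. Let
$J\in L^2(\R^3)$ be divergence free. Extending $v$ harmonically to $\Omega$ gives
$\int_{\Ext}\nabla v\cdot J\le\Ein(g)^{1/2}\norm J_{L^2(\Omega)}$. Hence
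\begin{equation}\label{eq:dual}
 2\int_{\Ext}\nabla v\cdot J-\int_{\Ext}\abs{\nabla v}^2-\gamma\int_\Omega\abs J^2
 \le\gamma^{-1}\Ein(g)-\Eout(g).
\end{equation}
If $J=\bb$ and $v$ is its potential, the left-hand side is
$(q(\bb)-\lambda\norm\bb^2)/(1-\lambda)$. When it is positive, $g\ne0$. Thus (a)
follows from~\eqref{eq:minmax}.

For (b), take a cutoff $\chi$ equal to $1$ on $B(x_\nu,R_\nu)$ and supported in
$B(x_\nu,2R_\nu)$. On the annulus between these balls solve
$\Delta w=\nabla\chi\cdot\bb$ with zero Neumann data; the right-hand side has
integral zero. Replace $v$ by $\chi v$, and take $J=\chi\bb-\nabla w$, with
$\nabla w$ extended by zero. By the Hardy and Poincar\'e inequalities, the
left-hand side of~\eqref{eq:dual} changes by at most
$C\int_{\abs{p-x_\nu}>R_\nu}\abs\bb^2$. The new pairs have disjoint supports, so
this expression is additive in $\nu$.
\end{proof}

The next lemma supplies the conditions for the upper bounds. The use of Fourier
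series in part (b) follows H\"ahner~\cite{Hahner}.

\begin{lemma}\label{lem:kill}
Let $B$ be a ball of radius $s$, and let $u$ be harmonic in $2B$.

\textup{(a)} For $m\ge0$, there are $(m+1)^2$ conditions that ensure
\[
 \int_B\bigl(\abs{\nabla u}^2+s^{-2}u^2\bigr)\le4^{-m}\int_{2B}\abs{\nabla u}^2 .
\]

\textup{(b)} For $a\in\R^3$ and $\eps>0$, at most $C_\eps(1+s\abs a)$ conditions
ensure $\int_Be^{2a\cdot p}u^2\le\eps\int_{2B}e^{2a\cdot p}u^2$.
\end{lemma}

\begin{proof}
For (a), expand $u$ in homogeneous harmonic polynomials about the center, require
the terms of degree at most $m$ to vanish, and use orthogonality.

For (b), let $B=B(0,1)$ and $w=e^{a\cdot p}u$. Take $\chi\in C_c^\infty(2B)$ equal
to $1$ on $B$. Since $(\nabla-a)^2w=0$, Caccioppoli's inequality gives
$\norm{(\nabla-a)^2(\chi w)}_2\le C(1+\abs a)\norm w_{L^2(2B)}$. Expand $\chi w$
in a Fourier series on $[-\pi,\pi]^3$, and let $T\ge1$. The symbol
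$\abs a^2-\abs\xi^2-2\mathrm i\,a\cdot\xi$ has modulus at least $T(1+\abs a)$
unless $\xi$ is within distance $CT$ of the circle
$\set{\abs\xi=\abs a,\ a\cdot\xi=0}$. This leaves $O(T^3(1+\abs a))$ lattice
points. If their coefficients vanish, then
$\norm{\chi w}_2\le CT^{-1}\norm w_{L^2(2B)}$.
\end{proof}

\section{Domains of finite type}\label{sec:geometry}

Fix $\mathcal F$ and write $\mathcal A=\mathcal A(\mathcal F)$. By compactness,
there is an integer $m_0$ such that
\begin{equation}\label{eq:type}
 \sum_{j=1}^{m_0}\abs{\partial_v^jF(x)}\ge c
 \qquad\text{if }F\in\mathcal F,\ F(x)=0,\ \abs v=1 .
\end{equation}

\begin{lemma}\label{lem:compact}
Suppose that the domains $\Omega_j\in\mathcal A$ contain a fixed ball and that
$0\in\partial\Omega_j$. Along a subsequence, $\Omega_j=\set{F_j<0}$ with
$F_j\to F_\infty$ in $C^\infty(\R^3)$. The limit is convex and has $0$ as a regular
value. On each line it either vanishes identically or has only zeros of order at
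most $m_0$.
\end{lemma}

\begin{proof}
Write $\Omega_j=\set{\widetilde F_j<0}$, where
$\widetilde F_j(p)=F^{(j)}(x_j+L_jp)$, $F^{(j)}\in\mathcal F$, and
$F^{(j)}(x_j)=0$. The linear maps $L_j$ are bounded because of the fixed ball. We
may assume that $F^{(j)}$, $x_j$, and $L_j$ converge. If $\lim L_j\ne0$, take
$F_j=\widetilde F_j$. If $L_j\to0$, then by~\eqref{eq:type} the Taylor polynomial
of $\widetilde F_j$ of degree $m_0$ has norm at least $c\norm{L_j}^{m_0}$. The
remainder is $O(\norm{L_j}^{m_0+1})$ on compact sets, with all derivatives. After
division by the norm of the Taylor polynomial, a subsequence converges to a
nonzero polynomial of degree at most $m_0$.

In both cases the assertion about lines holds, and $F_\infty$ does not vanish
identically on the fixed ball. Hence $F_\infty$ is negative somewhere, and by
convexity $0$ is a regular value.
\end{proof}

In this situation the boundaries converge smoothly on compact sets. A first
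consequence is that $\rho(x)\ge c_Ts$ whenever $\Omega\in\mathcal A$ contains a
ball of radius $s$ within distance $Ts$ of $x\in\Sigma$. Applying this to the
larger of two inner balls, we get
\begin{equation}\label{eq:rho}
 C_T^{-1}\rho(x)\le\rho(x')\le C_T\rho(x)\qquad\text{if }\abs{x-x'}\le T\rho(x).
\end{equation}

\subsection{Local scales}

\emph{Tangent coordinates} at $x\in\Sigma$ are Euclidean coordinates $(y,z)$ with
origin $x$ and $z$-axis along $n_x$. In the cylinder $\abs y,\abs z<\rho(x)$ we have
$\Omega=\set{z<-\phi_x(y)}$, where $\phi_x$ is convex and
$0\le\phi_x\le\abs y^2/\rho(x)$. Put
\[
 H_t(x)=\max\set{H(x'):x'\in\Sigma,\ \abs{x'-x}\le t},\qquad
 \phi_{x,t}(y)=\frac{\phi_x(ty)}{t^2H_t(x)} .
\]

\begin{lemma}\label{lem:scales}
There is $0<\theta\le1/10$ such that the following hold for
$\Omega\in\mathcal A$, $x\in\Sigma$, and $0<s\le t\le\theta\rho(x)$.
\begin{enumerate}
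\item[(i)] The functions $\phi_{x,t}$ are bounded in $C^j(\set{\abs y\le4})$ for
every $j$. In particular, $\abs{\nabla H}\lesssim H_t(x)/t$ on
$\Sigma\cap B(x,2t)$.
\item[(ii)] $H_t(x)\lesssim(t/s)^{m_0}H_s(x)$.
\item[(iii)] Along any sequence of triples $(\Omega,x,t)$ with $t/\rho(x)\to0$, a
subsequence of $\phi_{x,t}$ converges in $C^\infty(\R^2)$ to a convex polynomial
$P$ of degree at most $m_0$. The rescaled functions $H/H_t(x)$ converge smoothly
to $\Delta P$, whose maximum on the unit disk is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\rho(x)$ and $h=\max_{\abs y\le\rho/2}\phi_x>0$. Apply the map
$(y,z)\mapsto(2y/\rho,z/h)$. The new domain contains
$\set{\abs y<1,\,-2<z<-1}$, and its graph function $\Phi$ has maximum $1$ on the
unit disk. The boundary of a limit of such domains cannot contain the plane
$z=0$. Otherwise the limit would contain the slab $-1<z<0$, and eventually
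$\Phi\le1/2$ on the unit disk.

By convexity, $\abs{\nabla\Phi}\le2$ for $\abs y\le1/2$. Lemma~\ref{lem:compact}
therefore shows that $\Phi$ is bounded in every $C^j$ on that disk, and that its
Taylor polynomial $\Phi_0$ of degree $m_0$ at $0$ has norm at least $c$. For small
$\sigma$ it follows that
\[
 \Phi(\sigma y)=\Phi_0(\sigma y)+O(\sigma^{m_0+1}),\qquad
 \norm{\Phi_0(\sigma\,\cdot)}\ge c\sigma^{m_0},
\]
where the first estimate holds with all derivatives on bounded sets. Convexity
gives $H\asymp\abs{D^2\phi_x}$, so
$t^2H_t(x)\asymp h\norm{\Phi_0(\sigma\,\cdot)}$ for $\sigma=2t/\rho$. The three
assertions follow, since in (iii) the slopes of the graphs tend to zero.
\end{proof}

The proof also shows that the zeros of $H$ have finite order. We define
\begin{align*}
 r_0(x)&=\max\set{t\in[0,\theta\rho(x)]:H_t(x)\le2H(x)},\\
 t_\lambda(x)&=\max\set{t\in[0,\theta\rho(x)]:H_t(x)\le2H(x)\text{ or }tH_t(x)\le\lambda}.
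\end{align*}
Let $T\ge2$ and $0<t\le\theta\rho(x)$. The monotonicity of $H_t$ and the gradient
bound in (i) give
\begin{align}
 t\ge Tt_\lambda(x)&\implies H(x)\le CH_t(x)/T\ \text{ and }\ tH_t(x)\ge T\lambda,
 \label{eq:above}\\
 Tt\ge r_0(x)\ \text{ and }\ TtH_t(x)\ge\lambda&\implies t_\lambda(x)\le Tt .
 \label{eq:below}
\end{align}

Cover $\Sigma$ by balls $B_\nu=B(x_\nu,R_\nu/8)$ such that the balls
$\frac15B_\nu$ are disjoint, where $x_\nu\in\Sigma$ and
$R_\nu=\theta_1\rho(x_\nu)$. The constant $\theta_1$ is so small that
$10R_\nu\le\theta\rho$ on $\Sigma\cap B(x_\nu,R_\nu)$ and
\[
 \beta_\nu\coloneqq R_\nu H_{R_\nu}(x_\nu)\le1/8 .
\]
By~\eqref{eq:rho}, for each fixed $T$ the balls $TB_\nu$ can be sorted into a
bounded number of disjoint families. Put
\[
 L_\nu=\log\frac1{\beta_\nu+\lambda}>1,\qquad
 \mathcal I=\int_\Sigma t_\lambda^{-2}\dd S,\qquad
 \mathcal J=\sum_\nu L_\nu^2 .
\]

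\begin{lemma}\label{lem:IJ}
Let $G_1$ and $G_2$ be the two integrals in~\eqref{eq:G}. Then
\[
 \mathcal I\asymp G_1+\int_\Sigma\rho^{-2}\dd S,\qquad
 \mathcal I+\mathcal J\asymp G(\lambda)+W .
\]
\end{lemma}

\begin{proof}
Let $g=\min\set{\abs{\nabla H}/H,H/\lambda}$. Take $x$ with $H(x)>0$, and let
$t=t_\lambda(x)$. Either $H_t(x)\le2H(x)$ or $tH_t(x)\le\lambda$. In both cases,
Lemma~\ref{lem:scales} gives for $x\in B_\nu$
\begin{equation}\label{eq:alt}
 g(x)\lesssim1/t,\qquad
 \rho(x)H(x)+\lambda\ge\tfrac12tH_t(x)\gtrsim\beta_\nu(t/\rho(x))^{m_0+1}.
\end{equation}

Conversely, there is $\eps>0$ such that the mean of $g$ over $\Sigma\cap B(x,t)$
is at least $\eps/t$ whenever $t\le\eps\rho(x)$. To see this, note that for
$t<\theta\rho(x)$ we have $H_t(x)\ge2H(x)$ and $tH_t(x)\ge\lambda$. Along a
sequence with $t/\rho(x)\to0$, the polynomial $\Delta P$ in (iii) is therefore
nonconstant. Moreover, $tg\ge\min\set{t\abs{\nabla H}/H,H/H_t(x)}$, and after
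rescaling the right-hand side has a positive limit almost everywhere. Fatou's
lemma gives the claim.

The Hardy--Littlewood maximal theorem applies to the sets $\Sigma\cap B(x,t)$ with
$t\le\theta\rho(x)$, since they and their dilates by $5$ have area $\asymp t^2$.
It yields $\mathcal I\lesssim G_1+\int\rho^{-2}$. With~\eqref{eq:alt} and
$t_\lambda\le\rho$, this proves the first assertion.

Distinguishing the cases $\rho H\ge1/8$ and $\rho H<1/8$, we find
$W\lesssim\int\rho^{-2}\lesssim G_2+W$. On $B_\nu$ we have
$\rho H+\lambda\lesssim\beta_\nu+\lambda$, so $\mathcal J\lesssim G_2+W$. Finally,
\eqref{eq:alt} bounds the logarithm in $G_2$ by
$C(L_\nu+\log(\rho/t_\lambda))$, and so $G_2\lesssim\mathcal J+\mathcal I$.
\end{proof}

\subsection{Caps}

The following notion is also used for flat faces. Let $\Sigma$ be convex and
$C^{1,1}$. Suppose that it is smooth with $H>0$ on an open set $\Sigma_+$, and that
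$H=0$ almost everywhere outside $\Sigma_+$. Put $Q_j=(-j,j)^2$. A \emph{cap
structure} consists of positive Borel functions $r\le\ell$ on $\Sigma_+$ with
$r\le\rho$, and a compact set $\mathcal P\subset C^\infty(\overline{Q_5})$ of
strictly convex functions with $\partial_1^2P>0$, subject to two requirements for
each $x\in\Sigma_+$.
\begin{enumerate}
\item[(C1)] In suitable Euclidean coordinates centered at $x$, the map
\[
 Q_5\ni y\longmapsto\bigl(r(x)y_1,\ \ell(x)y_2,\ -H(x)r(x)^2P(y)\bigr)
\]
takes values in $\Sigma_+$, with $\Omega$ below its image, for some
$P\in\mathcal P$ with $P(0)=0$. We denote the image of $Q_j$ by $\sC_j(x)$.
\item[(C2)] On $\sC_4(x)$ we have $r\asymp r(x)$ and $\ell\asymp\ell(x)$.
\end{enumerate}
Strict convexity means that the graph contains no segment; $\det D^2P$ may vanish.
We set $r=0$ outside $\Sigma_+$.

The graphs in (C1) have bounded slope, since $Hr\le2$. On $\sC_4(x)$ we have
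$H\asymp H(x)$, and the bound $\partial_1^2P\ge c$ gives
\begin{equation}\label{eq:metric}
 \dd y_1^2+\dd y_2^2\asymp\frac A{Hr^2}+\frac{\mathsf g}{\ell^2}.
\end{equation}
The right-hand side is thus a metric on $\Sigma_+$ for which each point has a
uniformly bi-Lipschitz Euclidean chart of unit size. Take a maximal $c$-separated
set $\mathcal X$ for this metric, with $c$ small. Then the caps $\sC_1(x)$,
$x\in\mathcal X$, cover $\Sigma_+$, and the caps $\sC_4(x)$ have bounded overlap.

\begin{lemma}\label{lem:caps}
Every $\Omega\in\mathcal A$ has a cap structure on $\set{H>0}$ with $r=cr_0$. The
set $\mathcal P$ and all constants depend only on $\mathcal F$.
\end{lemma}

\begin{proof}
Use tangent coordinates at $x$, with the first axis in a direction of largest
curvature. Let $t=r_0(x)$ and $h=C_1H(x)t^2$, with $C_1$ chosen so that
$\phi_x\le h$ for $\abs y\le t$. We may assume that $\theta$ is so small that
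$2h\le\rho(x)$. Let $l\ge t$ be the largest number for which both points
$(0,\pm l,-h)$ lie in $\overline\Omega$. Divide the three coordinates by $t$, $l$,
and $h$. The closure of the new domain contains the octahedron with vertices
\[
 0,\qquad(\pm1,0,-1),\qquad(0,\pm1,-1),\qquad(0,0,-2).
\]
The Hessian of its graph function at $0$ is diagonal, with first entry at least
$1/(2C_1)$.

Suppose that the boundary of a limit of such domains contains a segment. By
Lemma~\ref{lem:compact} it contains a line, so the limit is invariant under
translations along that line. The parallel line through $0$ then lies in the
boundary, and must be the second axis. Since $(0,0,-1)$ is an interior point, so
are $(0,\pm2,-1)$. This contradicts the maximality of $l$. Hence all limits are
strictly convex, and (C1) holds with $r=ct$ and $\ell=cl$ for a small $c\le1/10$.

To prove (C2), let $x'\in\sC_4(x)$. The convex hull of the inner ball at $x$ and
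the points $(0,\pm l,-h)$ contains a ball of radius $\rho(x)/2$ within distance
$2\rho(x)$ of $x'$. Thus $\rho(x')\gtrsim\rho(x)$. On $\sC_5(x)$ we have
$H\asymp H(x)$ and $\abs{\nabla H}\lesssim H(x)/r(x)$. It follows that
$r(x')\gtrsim r(x)$.

Let $\mathsf S(x',s)$ be the set of points of $\Sigma$ within distance $s$ of the
tangent plane at $x'$. It is connected. By compactness of $\mathcal P$ and strict
convexity, for all sufficiently small $\eps$,
\[
 \mathsf S(x,\eps H(x)r(x)^2)\subset\sC_4(x),\qquad
 \mathsf S(x',\eps H(x)r(x)^2)\subset\sC_5(x).
\]
Now $x\in\mathsf S(x',CH(x')r(x)^2)$. So either $r(x')\lesssim r(x)$, or
$x\in\sC_4(x')$, which gives the same bound by the previous paragraph. Finally,
fix a small $\eps$. The diameter of $\mathsf S(x',\eps H(x)r(x)^2)$ is
$\asymp\ell(x)$ when computed in the cap at $x$, and $\asymp\ell(x')$ when
computed in the cap at $x'$.
\end{proof}

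\section{Reflection and the upper bound}\label{sec:upper}

Until the last subsection, $\Omega$ is any convex domain that has a cap structure
and satisfies~\eqref{eq:rho}, and $\theta\le1/10$ is fixed. Put
\[
 \rho_1(x)=\theta\inf_{x'\in\Sigma}\bigl(\rho(x')+\abs{x-x'}\bigr),\qquad
 r_1(x)=\theta_2\inf_{x'\in\Sigma}\bigl(r(x')+\abs{x-x'}\bigr),
\]
where $\theta_2\le\theta/4$ is a small constant. These functions are
$1$-Lipschitz, and $\rho_1\asymp\rho$, $r_1\asymp r$. We write points of $\Ext$ as
$p=x+\tau n_x$, and evaluate $H,r,\ell,\rho_1$ at the foot point $x$. Let
$\bar H\ge H$ be a bounded Borel function on $\set{\tau<\rho_1}$ with
$\bar H\asymp H$ for $\tau\le r$. Define the weight
\[
 \omega=\tau\bar H\min\set{1,(\tau/\ell)^2+(\tau/r)^7}\quad\text{if }\tau<\rho_1/2,
 \qquad\omega=1\quad\text{if }\tau\ge\rho_1/2,
\]
where the minimum is $1$ if $r=0$. For the exterior harmonic extension $u$ of $f$,
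put
\[
 \mathcal R=\int_{\tau<\rho_1}\omega\abs{\nabla u}^2\dd p
 +\int_{\rho_1/2<\tau<\rho_1}\frac{u^2}{\tau^2}\dd p .
\]
We write $\mathcal R(Z)$ when both integrals are restricted to a set $Z$.

\subsection{The reflection}

Let $e_1,e_2$ be an oriented orthonormal frame on $\Sigma_+$. The equation
\begin{equation}\label{eq:nahm}
 \partial_\tau X=\partial_{e_1}X\times\partial_{e_2}X,\qquad X(x,0)=x,
\end{equation}
does not depend on the frame. It has a unique formal solution
$x+\tau n_x+\sum_{j\ge2}\tau^jX_j(x)$. Fix an even function
$\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and set
\[
 \Xi(x,\tau)=x+\tau n_x+\chi\bigl(\tau/r_1(x)\bigr)\sum_{j=2}^8\tau^jX_j(x),
 \qquad\abs\tau<\rho_1(x).
\]
The last term is omitted where $r_1=0$. Let $U=u\circ\Xi$, and let
$\nabla^\perp U$ be its gradient along $\Sigma$, rotated by a right angle.

\begin{proposition}\label{prop:reflect}
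For a small constant $s_0$ we have $\Eout(f)-\Ein(f)\ge\mathcal G-C\mathcal R$,
where
\[
 \mathcal G=\int_\Sigma\int_0^{s_0r}\tau A(\nabla^\perp U,\nabla^\perp U)\dd\tau\dd S
 +\int_{\tau>\rho_1}\abs{\nabla u}^2\dd p .
\]
\end{proposition}

\begin{proof}
We first work in one cap, with $H,r,\ell$ frozen at its center. Put
\[
 \beta=Hr\le2,\qquad\eta=r/\ell\le1,\qquad s=\tau/r,\qquad
 X=(r\xi_1,\ \ell y_2+r\eta\xi_2,\ r\xi_3).
\]
Subscripts on scalar functions of $y$ denote derivatives. The area element is
$r\ell\,\mathsf j\dd y$ with $\mathsf j^2=1+\beta^2(P_1^2+\eta^2P_2^2)$. In terms
of the bracket $[a,b]=(a_1b_2-a_2b_1)/\mathsf j$, equation~\eqref{eq:nahm} reads
\[
 \partial_s\xi_1=[y_2+\eta^2\xi_2,\xi_3],\qquad
 \partial_s\xi_2=[\xi_3,\xi_1],\qquad
 \partial_s\xi_3=[\xi_1,y_2+\eta^2\xi_2],
\]
with $\xi=(y_1,0,-\beta P)$ at $s=0$. No negative power of $\eta$ occurs, and for
$\beta=0$ the solution is $(y_1,0,s)$. From now on $X$ and $\xi$ denote the
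truncations of degree $8$. We conclude that
\begin{equation}\label{eq:xi}
 \xi=(y_1,0,s)+\beta\zeta(y,s),
\end{equation}
where $\zeta$ is a polynomial in $s$ whose coefficients are uniformly bounded in
every $C^j(Q_5)$.

In particular, $\abs{X_j}+r\abs{\nabla X_j}\lesssim Hr^{2-j}$ for $2\le j\le8$.
The normal map $(x,\tau)\mapsto x+\tau n_x$ is injective for $\abs\tau<\rho_1$.
The map $\Xi$ is its composition with $\mathrm{id}+Y$, where $Y$ is a vector field
that vanishes outside $\set{0<\abs\tau<r_1}$ and satisfies
$\abs Y\lesssim H\tau^2$ and $\abs{DY}\lesssim H\abs\tau$. For small $\theta_2$,
its Lipschitz constant is below $1/2$. Thus $\Xi$ is a bi-Lipschitz
parametrization of the collar $\set{\abs\tau<\rho_1}$ that preserves both sides of
$\Sigma$, and $\omega(\Xi(x,\tau))\asymp\omega(x+\tau n_x)$.

Define a competitor $v$ in $\Omega$ by
\[
 v(\Xi(x,-\tau))=\chi(\tau/\rho_1)U(x,\tau),\qquad0<\tau<\rho_1,
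\]
and by $v=0$ elsewhere. It has trace $f$. We compare the energy densities of $u$
and $v$ with respect to $\dd S\dd\tau$. The energy of $v$ in the range
$\tau>\rho_1/2$ is $O(\mathcal R)$. For $s_0r\le\tau\le\rho_1/2$, both densities
are $(1+O(\tau H))\abs{\nabla_{x,\tau}U}^2$, and $\tau H\lesssim\omega$.

It remains to treat $\abs\tau<s_0r$, where $\Xi=X$ if $s_0$ is small. Let
$\mathsf g_\tau$ be the metric induced by $X(\cdot,\tau)$. If~\eqref{eq:nahm} held
exactly, the pullback of the Euclidean metric would be
$\mathsf g_\tau+(\det\mathsf g_\tau)\dd\tau^2$, with the determinant taken relative
to $\mathsf g$. The energy density would then be
\begin{equation}\label{eq:density}
 (\partial_\tau U)^2+\mathsf g_\tau(\nabla^\perp U,\nabla^\perp U).
\end{equation}
The truncation satisfies~\eqref{eq:nahm} up to $O(\beta s^8)$. So the density of
$u$ is~\eqref{eq:density} up to a relative error $O(\tau H(\tau/r)^7)$. The same
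holds for $v$, with $\mathsf g_{-\tau}$ in place of $\mathsf g_\tau$. Now
\[
 \mathsf g_\tau=\ell^2\dd y_2^2
 +r^2\bigl(\dd\xi_1^2+\dd\xi_3^2+2\dd y_2\dd\xi_2+\eta^2\dd\xi_2^2\bigr),
\]
and the term linear in $\tau$ is $2\tau A$. By~\eqref{eq:xi}
and~\eqref{eq:metric},
\[
 \mathsf g_\tau-\mathsf g_{-\tau}\ge4\tau A-C\beta s^3r^2(\dd y_1^2+\dd y_2^2)
 \ge(4-Cs^2)\tau A-C\tau H(\tau/\ell)^2\mathsf g .
\]
For small $s_0$ the first term is at least $\tau A$. The errors are
$O(\omega)\abs{\nabla_{x,\tau}U}^2$, and the proposition follows.
\end{proof}

\subsection{The error close to the boundary}

The gain $\mathcal G$ may degenerate in one direction. In a cap it is governed by
the form
\[
 \mathsf e(w)=P_{22}w_1^2-2P_{12}w_1w_2+P_{11}w_2^2 .
\]

\begin{lemma}\label{lem:poincare}
Let $P\in\mathcal P$ and $w\in C_c^\infty(Q_3)$.

\textup{(a)} If $0<b\le a\le1$ and $Z=\set{y:y_2\in a\mathbb Z+[0,b]}$, then
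$\norm w_2^2\lesssim a^2\int\mathsf e(w)+\frac ab\int_Zw^2$.

\textup{(b)} For $\eps>0$ there are at most $C_\eps$ functions $h_j$, independent
of $w$, with $\norm{h_j}_{C^2}\le C_\eps$ and
$\norm w_2^2\le\eps\int\mathsf e(w)+\sum_j\abs{\ip{w,h_j}}^2$.
\end{lemma}

\begin{proof}
Use the partial Legendre coordinates $(P_1,y_2)$, whose Jacobian is
$P_{11}\asymp1$. Let $\partial=\partial_2-(P_{12}/P_{11})\partial_1$ be the
derivative along the curves $P_1=\mathrm{const}$, and put $\kappa=\det D^2P$. Then
\[
 \mathsf e(w)=P_{11}(\partial w)^2+\frac\kappa{P_{11}}w_1^2,\qquad
 \mathsf e(w)\gtrsim\kappa\abs{\nabla w}^2,\qquad
 \partial P_2=\frac\kappa{P_{11}} .
\]
Part (a) is the one-dimensional Poincar\'e inequality along these curves.

For (b), consider an arc of such a curve that meets $Q_3$ and on which $y_2$
varies by a small amount $a$. By strict convexity and compactness, $\nabla P$
changes by at least $c_a>0$ between its endpoints. Only $P_2$ changes, so
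$\int\kappa^2\dd y_2\ge c_a'>0$ on the arc. Poincar\'e's inequality on the arcs
gives
\[
 \norm w_2^2\le Ca^2\int\mathsf e(w)+C_a\norm{\kappa w}_2^2 .
\]
Moreover, $\norm{\nabla(\kappa w)}_2^2\lesssim\int\mathsf e(w)+\norm w_2^2$. In the
Fourier series of $\kappa w$ on $Q_5$, the frequencies above $T$ therefore
contribute at most $CT^{-2}(\int\mathsf e(w)+\norm w_2^2)$. Choose first $a$ small
and then $T$ large. The $h_j$ are multiples of $\kappa$ times the remaining Fourier
modes.
\end{proof}

Fix $s_1>0$ such that $s_1r(x)\le s_0r$ on each $\sC_4(x)$. Let $\mathcal G_x$ and
$\mathcal R_x$ be the parts of $\mathcal G$ and $\mathcal R$ that come from
$\Xi\bigl(\sC_4(x)\times(0,s_1r(x))\bigr)$.

\begin{lemma}\label{lem:capkill}
For each $\eps>0$ there is $\delta>0$ such that, for every $x\in\Sigma_+$, at most
$C\ell(x)/r(x)$ conditions ensure
\[
 \mathcal R\bigl(\set{x'+\tau n_{x'}:x'\in\sC_1(x),\ 0<\tau<\delta r(x)}\bigr)
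 \le\eps(\mathcal G_x+\mathcal R_x).
\]
\end{lemma}

\begin{proof}
Use the variables $(y,s)$, and divide all energies by $\beta\ell$. Put
$\nabla_\eta=(\partial_1,\eta\partial_2,\partial_s)$ and $\mu(s)=\eta^2s+s^6$. Then
$\omega\asymp\beta s^2\mu$, and with integrals over $Q_4\times(0,s_1)$,
\[
 \mathcal G_x\asymp\eta^2\iint s\,\mathsf e(U),\qquad
 \mathcal R_x\asymp\iint s^2\mu\abs{\nabla_\eta U}^2 .
\]
Cut $Q_4\times(s_1/2,s_1)$ into $O(1/\eta)$ boxes of length $\asymp\eta$ in $y_2$,
and require $U$ to have mean zero on each. Poincar\'e's inequality on the boxes and
Hardy's inequality in $s$ give $\iint\mu U^2\lesssim\mathcal R_x$. Let
$w=\chi_0U$, where $\chi_0\in C_c^\infty(Q_3)$ equals $1$ on $Q_2$. With
$\mathcal K=\mathcal G_x+\mathcal R_x$, we have
\begin{equation}\label{eq:apriori}
 \iint\mu U^2+\eta^2\iint s\,\mathsf e(w)\lesssim\mathcal K .
\end{equation}
By interior gradient estimates for $u$, the quantity to be bounded is at most
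$C\int_0^{2\delta}\mu(s)\norm{w(s)}_2^2\dd s$. We treat the two terms of $\mu$
separately.

\emph{The term $\eta^2s$.} Apply Lemma~\ref{lem:poincare}(b) with a parameter
$\eps'$, and put $m_j(s)=\ip{U(s),\chi_0h_j}$. By~\eqref{eq:xi}, $U$ satisfies a
uniformly elliptic equation with uniformly smooth coefficients in the variables
$(y_1,y_2/\eta,s)$. Divide this equation by the coefficient of $\partial_s^2U$,
multiply by $\chi_0h_j$, and integrate by parts in $y$. The result is
\[
 m_j''=g_0+g_1',\qquad\abs{g_0}+\abs{g_1}\le C_{\eps'}\norm{U(s)}_{L^2(Q_4)} .
\]
Integrate twice from $s_1$, and bound the resulting affine term by its $L^2$ norm
on $(s_1/2,s_1)$. For $s\le s_1/2$, the Cauchy--Schwarz inequality then gives
\[
 \abs{m_j(s)}^2\le C_{\eps'}\log(1/s)\int_0^{s_1}\sigma\norm{U(\sigma)}_{L^2(Q_4)}^2\dd\sigma .
\]
By~\eqref{eq:apriori}, this term contributes at most
$(C\eps'+C_{\eps'}\delta)\mathcal K$.

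\emph{The term $s^6$.} Consider the ranges $\sigma/2<s<\sigma$ with
$\sigma=2\delta,\delta,\delta/2,\dotsc$. If $\sigma^2<\eta$, then
$s^6\le2\delta\eta^2s$. Otherwise, Lemma~\ref{lem:poincare}(a) with
$a=\eta/\sigma^2$ and $b=\eta\sigma$ gives
\[
 s^6\norm{w(s)}_2^2\lesssim\delta\eta^2s\int\mathsf e(w)+\sigma^3\int_{Z\cap Q_3}U^2 .
\]
The image of $(Z\cap Q_3)\times(\sigma/2,\sigma)$ in $\Ext$ consists of $O(1/a)$
bars of size about $r\times\sigma r\times\sigma r$. It is covered, with bounded
overlap of the doubles, by $O(\sigma/\eta)$ balls of radius $c\sigma r$. On each
ball apply Lemma~\ref{lem:kill}(a) with $4^{-m}\asymp\sigma^4$. The integral in $s$
of the last term is then at most $C\sigma^9\iint\abs{\nabla_\eta U}^2$, taken over
$s\asymp\sigma$, and this is at most $C\sigma\mathcal R_x$. Summing over $\sigma$,
the term $s^6$ contributes at most $C\delta\mathcal K$. The number of conditions is
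\[
 \lesssim\sum_\sigma\frac\sigma\eta\log^2\frac1\sigma\lesssim\frac1\eta .
\]
To finish, choose $\eps'$ small and then $\delta$ small.
\end{proof}

\begin{proposition}\label{prop:criterion}
There are constants $\eps,\delta>0$ with the following property. Let
\[
 \mathcal U=\set{p\in\Ext:\delta r\le\tau\le\rho_1,\ \omega>\eps\lambda},
\]
and suppose that $\mathsf n$ conditions ensure
$\mathcal R(\mathcal U)\le\eps\int_{\Ext}(\omega+\lambda)\abs{\nabla u}^2$. Then
\[
 N(\lambda)\le\mathsf n+C\int_{\set{Hr>c\lambda}}r^{-2}\dd S .
\]
\end{proposition}

\begin{proof}
For small $\delta$, the set $\mathcal U$ contains the shell
$\rho_1/2<\tau<\rho_1$. The set $\set{\omega\le\eps\lambda}$ contributes at most
$\eps\lambda\Eout$ to $\mathcal R$. What remains is
$\set{\tau<\delta r,\ \omega>\eps\lambda}$. It lies above caps $\sC_1(x)$,
$x\in\mathcal X$, on which $Hr>c\eps\lambda$. Apply Lemma~\ref{lem:capkill} to
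these caps, decreasing $\delta$ by the constant in (C2). Since
$\ell/r\asymp\int_{\sC_1(x)}r^{-2}\dd S$, the number of conditions is as stated. By
bounded overlap,
\[
 \mathcal R\le C\eps(\mathcal R+\mathcal G+\lambda\Eout),
\]
with $C$ independent of $\eps$. All terms are finite. For small $\eps$,
Proposition~\ref{prop:reflect} now gives $\Eout-\Ein\ge-\lambda\Eout$.
\end{proof}

To verify the hypothesis we use \emph{Whitney balls}. These cover $\Ext$, have
radius $\tau/100$ at the center, and their doubles have bounded overlap. On such a
double, $\tau$ and the foot point $x$ vary by at most $\tau/25$. By
Lemma~\ref{lem:kill}(a), a Whitney ball $B$ that meets $\mathcal U$ is handled with
\begin{equation}\label{eq:cost}
 C\log^2\Bigl(2+\frac{\sup_B\omega}{\inf_{2B}(\omega+\lambda)}\Bigr)
\end{equation}
conditions.

\subsection{The upper bound for domains of finite type}

\begin{proposition}\label{prop:upper}
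For $\Omega\in\mathcal A$ we have $N(\lambda)\lesssim\mathcal I+\mathcal J$.
\end{proposition}

\begin{proof}
Take $\bar H=H_\tau(x)$. By~\eqref{eq:below}, the integral in
Proposition~\ref{prop:criterion} is $O(\mathcal I)$.

Let $B$ be a Whitney ball that meets $\mathcal U$, and suppose first that
$2B\subset\set{\tau<\rho_1/2}$. Since $r_1$ is Lipschitz, we have $\tau\gtrsim r$
on $2B$, and so $\omega\asymp\tau H_\tau(x)$ there. By
Lemma~\ref{lem:scales}(ii), $\omega$ is comparable to a constant on $2B$.
Hence~\eqref{eq:cost} is bounded. Also $\tau\gtrsim t_\lambda(x)$ on $B$,
by~\eqref{eq:below}. The number of such balls is therefore at most
\[
 C\int_\Sigma\int_{ct_\lambda(x)}^\infty\tau^{-3}\dd\tau\dd S\lesssim\mathcal I .
\]
The other balls have $\tau\asymp\rho$. There are $O(1)$ of them above each $B_\nu$,
and $\omega+\lambda\gtrsim\beta_\nu+\lambda$ on their doubles. They require
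$O(\mathcal J)$ conditions.
\end{proof}

\section{Dipole layers and the lower bound}\label{sec:lower}

\subsection{Thin parts of the domain}

Suppose that the source of a test field $\bb$ lies in a plane, which bounds the
half-spaces $\Pi_\pm$. By symmetry, $\bb$ has the same energy in both. Therefore
\begin{equation}\label{eq:half}
 q(\bb)=2\int_{\Pi_-\setminus\Omega}\abs\bb^2-2\int_{\Pi_+\cap\Omega}\abs\bb^2 .
\end{equation}

\begin{lemma}\label{lem:multipole}
Let $R\ge4$. For each $m\ge1$ there is a normed space $V_m$ of $C^2$ densities on
the plane $z=0$, supported in the closed unit disk, with $\dim V_m\ge m^2$ and
\[
 \abs{\bb_f(p)}\le C^m(1+\abs p)^{-m-3}\norm f,\qquad
 \int_Z\abs{\bb_f}^2\ge hC^{-m}\norm f^2\qquad(f\in V_m).
\]
Here $Z$ is the cylinder of any height $h\le1/2$ directly below any horizontal unit
disk $D\subset\set{2\le\abs p\le R}$. The constant $C$ depends only on $R$.
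\end{lemma}

\begin{proof}
Let $V_m$ consist of the functions $f=(1-\abs y^2)_+^3\,g(y)$, with $g$ a
polynomial of degree at most $2m$, whose moments of order less than $m$ vanish.
Its dimension is at least $\binom{2m+2}2-\binom{m+1}2\ge m^2$. Put
$\norm f^2=\int fg$, and let $\norm f=1$. Expansion in Legendre polynomials on a
square inside the disk shows that the coefficients of $g$ are at most $C^m$. Hence
$\abs{\bb_f}\le C^m$. The moment conditions give $\bb_f=O(\abs p^{-m-3})$ at
infinity, and the first estimate follows by expansion in spherical harmonics.

The harmonic polynomial $\tilde g=\sum_j(-1)^jz^{2j+1}\Delta^jg/(2j+1)!$ has
coefficients at most $C^m$, and $\partial_z\tilde g=g$ for $z=0$. If $v$ is the
potential of $f$, Green's formula gives
\[
 1=\int fg=\abs[\Big]{\int_{\abs p=3}(v\,\partial_n\tilde g-\tilde g\,\partial_nv)\dd S}
 \le C^m\max_{\abs p=3}\abs{\bb_f},
\]
since a constant may be subtracted from $v$. We now use the interior H\"older
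stability of the Cauchy problem for harmonic functions; see~\cite{ARRV}. It gives
$C$ and $\alpha\in(0,1)$, depending only on $R$, such that
\[
 \max_{\abs p=3}\abs{\nabla v}\le
 C\bigl(\sup_D\abs{\nabla v}\bigr)^\alpha\bigl(\sup_{1<\abs p<R+1}\abs{\nabla v}\bigr)^{1-\alpha}
\]
for every $v$ harmonic in $1<\abs p<R+1$. Thus $\sup_D\abs{\bb_f}\ge C^{-m}$. Since
$\abs{\nabla\bb_f}\le C^m$ for $\abs p\ge3/2$, a bound of the same form holds on a
ball of radius $C^{-m}$ centered on $D$. This proves the second estimate.
\end{proof}

\begin{proposition}\label{prop:thin}
There is $\lambda_0>0$ such that $\mathcal J\lesssim N(\lambda)+W$ for
$\Omega\in\mathcal A$ and $\lambda\le\lambda_0$.
\end{proposition}

\begin{proof}
If $\beta_\nu>\lambda_0$, then
$L_\nu^2\lesssim1\lesssim\int_{\Sigma\cap B(x_\nu,2R_\nu)}H^2\dd S$ by
Lemma~\ref{lem:scales}(i). These indices contribute $O(W)$.

Let $\beta_\nu\le\lambda_0$, use tangent coordinates at $x_\nu$, and put
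$\rho=\rho(x_\nu)$. For $\abs y\le R_\nu$ we have
$\phi_{x_\nu}\lesssim\beta_\nu\abs y^2/\rho$. Consider the ball of radius $2\rho$
that touches the tangent plane at $x_\nu$ from below. If $\lambda_0$ is small, its
points of depth less than $R_\nu^2/(4\rho)$ lie in $\Omega$. The whole ball does
not. So there is a point outside $\Omega$, within distance $4\rho$ of $x_\nu$, at
depth $\gtrsim\rho$. By convexity, some half-space through this point misses
$\Omega$. Hence, with $t=c\rho\le R_\nu$, there is a ball of radius $2t$ in
$\Ext\cap B(x_\nu,5\rho)\cap\set{z<-4t}$.

Rescale so that $t=1$. Place the densities of $V_m$ on the plane $z=-h$, where
$h=\max_{\abs y\le1}\phi_{x_\nu}\lesssim\beta_\nu$. Their supports lie in
$\overline\Omega$, and $\Pi_+\cap\Omega$ lies in a slab of thickness $h$. For
$\norm f=1$, Lemma~\ref{lem:multipole} and~\eqref{eq:half} give
\[
 q(\bb_f)-\lambda\norm{\bb_f}^2-C_0\int_{\abs p>T}\abs{\bb_f}^2
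 \ge C^{-m}-C^m\bigl(\beta_\nu+\lambda+T^{-2m}\bigr).
\]
This is positive if $T$ is a large constant and $m=\lfloor cL_\nu\rfloor$ with $c$
small. We have $m\ge1$ when $\lambda_0$ is small. Now apply
Lemma~\ref{lem:test}(b) to each of the boundedly many disjoint families into which
the balls $B(x_\nu,2Tc\rho(x_\nu))$ can be sorted.
\end{proof}

\subsection{Nearly planar points}

Put $M=2m_0+6$, and let $\abs D=\sqrt{-\Delta}$ on $\R^2$. We begin with the form
that arises when $q$ is linearized at a plane.

\begin{lemma}\label{lem:model}
Let $P\ne0$ be a convex polynomial of degree at most $m_0$ with $P=O(\abs y^3)$ at
$0$. Let $\mathcal D$ be the space of smooth functions supported in
$\abs y\le1/2$ whose moments of order at most $M$ vanish. Then
\[
 q_P(f)=\int_{\R^2}P\,\bigl((\abs Df)^2-\abs{\nabla f}^2\bigr)\dd y
\]
is positive definite on subspaces of $\mathcal D$ of every finite dimension.
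\end{lemma}

\begin{proof}
The integral converges because $\abs Df=O(\abs y^{-M-4})$. The lowest homogeneous
part $P_0$ of $P$ is nonnegative, so its degree is $2j+4$ for some $j\ge0$. Take a
smooth $g$ supported in $\abs y\le1/2$, with integral $1$ and vanishing moments of
orders $1,\dots,M$. Put $g_\delta=\delta^{-2}g(\cdot/\delta)$ and
$f=\partial_1^j(g_\delta-g)\in\mathcal D$. By scaling,
$\int P_0\abs{\nabla f}^2$ stays bounded as $\delta\to0$. For $\delta<\abs y<1$,
\[
 \abs Df(y)=-\frac1{2\pi}\partial_1^j\abs y^{-3}+O\bigl(1+\delta\abs y^{-4-j}\bigr).
\]
The error is bounded in $L^2(P_0\dd y)$ on this annulus, whereas
$P_0(\partial_1^j\abs y^{-3})^2$ is nonzero and homogeneous of degree $-2$. Hence
$q_{P_0}(f)\ge c\log(1/\delta)-C>0$ for small $\delta$.

Fix such an $f$, and put $f^\sigma=\sigma^{-j-2}f(\cdot/\sigma)$. On $\abs Df$ and
$\nabla f$, this dilation acts unitarily in $L^2(P_0\dd y)$ and tends weakly to
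zero as $\sigma\to0$. So $q_{P_0}$ is positive definite on the span of any number
of dilates at sufficiently separated scales. A further common dilation makes
$q_P-q_{P_0}$ as small as we like on this span.
\end{proof}

Fix $\nu$. In tangent coordinates at $x_\nu$, let
\[
 \Omega'=\set{z<-\chi(\abs y/4R_\nu)\,\phi_{x_\nu}(y)},\qquad\Sigma'=\partial\Omega' .
\]
This domain agrees with $\Omega$ in $B(x_\nu,2R_\nu)$. We write $q'$ and $K'$ for
the form and the double-layer operator of $\Omega'$. The potential of a density $f$
on $\Sigma'$ has interior and exterior traces $\frac12(K'f\pm f)$. Green's formula
therefore gives
\begin{equation}\label{eq:green}
 q'(\bb_f,\bb_g)=-\int_{\Sigma'}(K'f)\,\bb_g\cdot n\dd S,\qquad
 \ip{\bb_f,\bb_g}=\int_{\Sigma'}f\,\bb_g\cdot n\dd S .
\end{equation}

Let $x\in\Sigma\cap B_\nu$ and $t\le R_\nu/8$. An \emph{atom} at $(x,t)$ is a
smooth density on $\Sigma$ of the form $f=t^{-1/2}f_0(y/t)$ in tangent coordinates
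at $x$, where $f_0$ is supported in $\abs y\le1/2$ and $\norm{f_0}_{C^2}=1$, such
that
\begin{equation}\label{eq:moments}
 \int_\Sigma f\,g\,n\dd S=0\quad\text{for all polynomials $g$ on $\R^3$ of degree at most }M .
\end{equation}
With $\beta=tH_t(x)$ and $\ip p=1+\abs{p-x}/t$, every atom satisfies
\begin{equation}\label{eq:atom}
 \abs{\bb_f(p)}\lesssim t^{-3/2}\ip p^{-M}\quad(p\in\R^3),\qquad
 \abs{K'f(p)}\lesssim\beta t^{-1/2}\ip p^{m_0-M}\quad(p\in\Sigma').
\end{equation}
For $\ip p\le3$, the first bound is the standard gradient estimate for a
double-layer potential with $C^2$ density on a uniformly smooth surface. For larger
$\ip p$ it follows from~\eqref{eq:moments} and Taylor's formula. For the second
bound, Lemma~\ref{lem:scales} shows that the curvature of $\Sigma'$ in $B(x,s)$ is
$O(H_t(x)(s/t)^{m_0})$ for all $s\ge t$. So for $x'\in\operatorname{supp}f$,
\[
 \abs{n_{x'}\cdot(x'-p)}\lesssim H_t(x)\ip p^{m_0}\abs{x'-p}^2 .
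\]
This suffices if $\ip p\le3$. Otherwise we first subtract from $\abs{x'-p}^{-3}$ its
Taylor polynomial of degree $M-1$ at $x'=x$, which~\eqref{eq:moments} allows.

\begin{lemma}\label{lem:atom}
There are $T_0,c_0>0$ with the following property. If $x$ and $t$ are as above,
$t\le\rho(x)/T_0$, and $H(x)\le H_t(x)/T_0$, then some atom at $(x,t)$ satisfies
$q'(\bb_f)\ge c_0tH_t(x)$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence with $T_0\to\infty$ and $c_0\to0$.
Rescale so that $t=1$. Then $\beta\to0$. By Lemma~\ref{lem:scales}(iii) we may
assume that $\phi_x/\beta\to P\ne0$. Here $\Delta P(0)=0$, so $D^2P(0)=0$ by
convexity. Take a subspace as in Lemma~\ref{lem:model} whose dimension exceeds the
number of conditions in~\eqref{eq:moments}. For each member of the sequence, this
subspace contains a function that defines an atom. Along a subsequence these
functions converge to some $f_0\ne0$.

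The surfaces converge smoothly to a plane, so $\bb_f\cdot n\to\frac12\abs Df_0$.
Also $K'f/\beta$ converges pointwise to
\[
 \frac1{2\pi}\int\frac{P(y)-P(y')-\nabla P(y')\cdot(y-y')}{\abs{y-y'}^3}f_0(y')\dd y'
 =-P\abs Df_0-\abs D^{-1}\operatorname{div}(P\nabla f_0).
\]
This identity follows by integrating by parts twice: the kernel is
$\operatorname{div}_{y'}\bigl((P(y)-P(y'))\nabla_{y'}E\bigr)$, where
$E=1/(2\pi\abs{y-y'})$ is the kernel of $\abs D^{-1}$. By~\eqref{eq:green},
\eqref{eq:atom}, and dominated convergence,
$q'(\bb_f)/\beta\to\frac12q_P(f_0)>0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:planar}
For $\Omega\in\mathcal A$ we have $\mathcal I\lesssim N(\lambda)+\mathcal J$.
\end{proposition}

\begin{proof}
Let $T$ and $T_1$ be large constants, and fix $\nu$. For each scale
$t=T_1^{-j}R_\nu/T$, $j\ge0$, choose a maximal $T_1t$-separated subset of
$\set{x\in\Sigma\cap B_\nu:Tt_\lambda(x)\le t}$. Let $(x_i,t_i)$ be the resulting
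pairs. Their number is at least
\begin{equation}\label{eq:count}
 c\sum_t(T_1t)^{-2}\operatorname{area}\set{x\in\Sigma\cap B_\nu:Tt_\lambda(x)\le t}
 \ge c'\int_{\Sigma\cap B_\nu}t_\lambda^{-2}\dd S-C',
\end{equation}
where $c'$ and $C'$ depend on $T$ and $T_1$. If there are infinitely many pairs, we
work with arbitrarily large finite subfamilies. Put $\beta_i=t_iH_{t_i}(x_i)$.
By~\eqref{eq:above} and Lemma~\ref{lem:atom}, we have $\beta_i\ge T\lambda$, and
there are atoms at $(x_i,t_i)$ whose fields satisfy $q'(\bb_i)\ge c_0\beta_i$.

Let $t_i\le t_j$ and $d_{ij}=1+\abs{x_i-x_j}/t_j$. Then
$\beta_i\lesssim\beta_jd_{ij}^{m_0}$ by Lemma~\ref{lem:scales}(ii).
Insert~\eqref{eq:atom} into~\eqref{eq:green}, with $K'$ acting on the atom of
smaller scale. This gives
\[
 \abs{\ip{\bb_i,\bb_j}}+\frac{\abs{q'(\bb_i,\bb_j)}}{\sqrt{\beta_i\beta_j}}
 \lesssim(t_i/t_j)^{3/2}d_{ij}^{-3},
\]
with a constant independent of $T$ and $T_1$. We apply Schur's test with the
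weights $t_i$. For fixed $j$, the sum of $d_{ij}^{-3}$ over one smaller scale is
$O((t_j/t_i)^2)$. For fixed $i$, the sum over one larger scale is $O(1)$. The sum
over the other atoms of the same scale is $O(T_1^{-3})$. Hence the off-diagonal
part of this matrix has norm $O(T_1^{-1/2})$. For $\bb=\sum c_i\bb_i$ and
$\sigma=\sum\beta_ic_i^2$, we conclude that if $T$ and $T_1$ are large, then
\[
 q'(\bb)-\lambda\norm\bb^2\ge\bigl(c_0-CT_1^{-1/2}-CT^{-1}\bigr)\sigma\ge\tfrac12c_0\sigma .
\]

It remains to localize. The sources lie in $B(x_\nu,R_\nu/4)$. There are
$O((R_\nu/t)^2)$ atoms at scale $t$, and
$\beta_i\gtrsim\beta_\nu(t_i/R_\nu)^{m_0+1}$. By~\eqref{eq:atom} and the
Cauchy--Schwarz inequality,
\[
 \int_{\abs{p-x_\nu}>R_\nu/2}\abs\bb^2
 \lesssim\sigma\sum_i\beta_i^{-1}(t_i/R_\nu)^{2M-3}\lesssim\frac\sigma{\beta_\nu}.
\]
Require the terms of degree at most $m$ in the multipole expansion of the potential
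about $x_\nu$ to vanish. These $(m+1)^2$ conditions reduce the energy outside
$B(x_\nu,R_\nu)$ to $O(4^{-m}\sigma/\beta_\nu)$. Twice this energy also bounds
$\abs{q(\bb)-q'(\bb)}$. If there is any atom at all, then
$\beta_\nu\ge\beta_i\ge\lambda$. So some $m\lesssim L_\nu$ gives the hypothesis of
Lemma~\ref{lem:test}(b), on a space whose dimension is at least~\eqref{eq:count}
minus $CL_\nu^2$. Summing over the boundedly many disjoint families completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper}, \ref{prop:thin}, and~\ref{prop:planar} give
$N(\lambda)\lesssim\mathcal I+\mathcal J\lesssim N(\lambda)+W$ for
$\lambda\le\lambda_0$. Now apply Lemma~\ref{lem:IJ}.
\end{proof}

\section{Domains with a flat face}\label{sec:face}

We first record some consequences of~\eqref{eq:profile} for small $s$. The
function $\psi(s)/s^2$ is nondecreasing, $k(2s)\asymp k(s)$, and
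$\psi(2s)\ge2^{k(2s)}\psi(s)$. Also $sk'/k^2\to0$. This is clear if $k\to\infty$.
If $k$ is bounded, then it converges, and the claim follows from Landau's
inequality in the variable $\log s$. Since $s^2\psi''=(k^2-k+sk')\psi$, we obtain
\begin{equation}\label{eq:psi}
 \psi''\asymp(k/s)^2\psi,\qquad\abs{\psi^{(j)}}\le C_j(k/s)^j\psi,\qquad
 k(s)^j\psi(s)\le C_j\psi(2s)\le C_j's^2 .
\end{equation}
In particular, $\Sigma$ is $C^{1,1}$, $\rho\asymp1$, and
$H\asymp\psi''(\mathsf d)$ just outside the rims. Let $d_0$ be a small constant.
Define a Lipschitz function $d$ on $\Sigma$ by $d=0$ on the faces, $d=\mathsf d$
where $0<\mathsf d<d_0$, and $d=d_0$ elsewhere. We write $k_\lambda=k(s_\lambda)$.

\begin{lemma}\label{lem:facecaps}
The domain has a cap structure on $\set{d>0}$ with $r\asymp d/k(d)$.
\end{lemma}

\begin{proof}
Where $d=d_0$, take $r=\ell$ to be a sufficiently small constant. At a point with
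$d<d_0$, put $r=cd/k(d)$ and $\ell=\sqrt r$. Center the horizontal coordinates at
this point, with the first axis along $\nabla\mathsf d$. Then on $Q_5$, with all
derivatives,
\[
 \mathsf d(ry_1,\ell y_2)=d+r\bigl(a_1y_1+a_2y_2^2+O(\sqrt r)\bigr).
\]
Here $a_1,a_2\asymp1$, because the rim has positive curvature. Fix $c$ small.
By~\eqref{eq:psi}, the function $\Psi(\sigma)=\psi(d+r\sigma)/\psi(d)$ has bounded
derivatives on the relevant interval, and $\Psi',\Psi''\asymp1$ there. For small
$d_0$, the function $\psi(\mathsf d(ry_1,\ell y_2))/\psi(d)$ is therefore uniformly
smooth, with Hessian comparable to the identity. Since $\psi(d)\asymp Hr^2$, this
proves (C1). Property (C2) holds because $d$ varies by a bounded factor on each
cap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
\emph{Upper bound.} We use Proposition~\ref{prop:criterion} with $\bar H=H$. Put
$\sigma=\max\set{d,\tau}$. For small $\sigma$, the weight $\omega$ vanishes above
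the faces, and elsewhere~\eqref{eq:psi} gives
$\omega\le\tau H\lesssim\psi(2\sigma)/\sigma$. The last quantity is at most
$4\lambda\sigma/s_\lambda$ if $2\sigma\le s_\lambda$. Since $k\le k_\lambda$ to the
right of $s_\lambda$, it follows that on $\mathcal U$
\begin{equation}\label{eq:U}
 \sigma\gtrsim s_\lambda,\qquad
 \log(2+\omega/\lambda)\lesssim k_\lambda\log(2+\sigma/s_\lambda).
\end{equation}
This remains true for $\sigma\asymp1$, because
$\log(1/\lambda)\lesssim k_\lambda\log(1/s_\lambda)$. In the same way,
$Hr>c\lambda$ implies $d\gtrsim s_\lambda$. So the integral in
Proposition~\ref{prop:criterion} is at most
\begin{equation}\label{eq:rint}
 \int_{\set{d>cs_\lambda}}r^{-2}\dd S
 \lesssim1+\int_{cs_\lambda}^{d_0}\frac{k(s)^2}{s^2}\dd s\lesssim\frac{k_\lambda^2}{s_\lambda}.
\end{equation}

Split $\mathcal U$ according to whether $\tau\ge c_1d$. Choose $c_1$ so small that
the first part contains the shell and all points of $\mathcal U$ with
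$d\ge d_0/2$. A Whitney ball of radius $\asymp\sigma$ that meets the first part
lies within distance $C\sigma$ of a rim. There are $O(1/\sigma)$ such balls.
By~\eqref{eq:cost} and~\eqref{eq:U}, the number of conditions they require is
\[
 \lesssim\sum_{\text{dyadic }\sigma\gtrsim s_\lambda}
 \frac{k_\lambda^2}\sigma\log^2\Bigl(2+\frac\sigma{s_\lambda}\Bigr)
 \lesssim\frac{k_\lambda^2}{s_\lambda}.
\]

In the second part, $\delta r\le\tau<c_1d$ and $cs_\lambda\le d<d_0/2$. The
horizontal position $y(p)$ of such a point differs from that of its foot point by
$O(d\psi'(d))=O(rd)$. Hence $\omega(p)\asymp\tau r^{-2}\psi(\mathsf d(y(p)))$. The
function $\log\psi(\mathsf d(y))$ has gradient $O(1/r)$ and Hessian $O(1/(rd))$.
Cover this part by balls of radius $s=c\min\set{\tau,\sqrt{rd}}$ whose doubles have
bounded overlap. On each double, $\omega$ is comparable to a multiple of
$e^{2a\cdot p}$ with $\abs a\lesssim1/r$. Apply Lemma~\ref{lem:kill}(b) to the
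components of $\nabla u$. Since $s\gtrsim r$, this costs $O(s/r)$ conditions per
ball, and in total
\[
 \lesssim\int_{\set{d>cs_\lambda}}\int_{cr}^d\frac1r\Bigl(\frac1{\tau^2}+\frac1{rd}\Bigr)\dd\tau\dd S
 \lesssim\int_{\set{d>cs_\lambda}}r^{-2}\dd S .
\]
By~\eqref{eq:rint}, we obtain $N(\lambda)\lesssim k_\lambda^2/s_\lambda$.

\emph{Lower bound.} Let $T,T_1$ be large constants and $t=Ts_\lambda$. On one rim
choose $\asymp1/(T_1t)$ points $y_i$ at mutual distance at least $T_1t$. On the
normal to the rim at $y_i$, center two horizontal disks of radius $t$ at distance
$2t$ from $y_i$, one inside the face and one outside. Rescale by $1/t$, and place a
density $f_i\in V_m$ on each inner disk. The cylinder $Z_i$ of height
$h=\psi(ct)/t$ below the outer disk lies in $\Pi_-\setminus\Omega$. For
$\bb=\sum\bb_{f_i}$, Lemma~\ref{lem:multipole} gives, in the rescaled variables,
\[
 \norm\bb_{L^2(Z_i)}\ge\sqrt h\,\Bigl(C^{-m}\norm{f_i}
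 -C^m\sum_{j\ne i}\abs{y_i-y_j}^{-m-3}\norm{f_j}\Bigr).
\]
The matrix $(\abs{y_i-y_j}^{-m-3})_{i\ne j}$ has norm $O(T_1^{-m})$. So for a large
$T_1$ independent of $m$, identity~\eqref{eq:half} yields
$q(\bb)\ge hC^{-m}\sum\norm{f_i}^2$. The decay of the fields also gives
$\norm\bb^2\le C^m\sum\norm{f_i}^2$. Thus Lemma~\ref{lem:test}(a) applies as soon as
$h>C_2^m\lambda$, for a constant $C_2$ independent of $T$. Since $\psi(s)/s^2$ is
nondecreasing,
\[
 h\ge c'T\,\frac{\psi(2s_\lambda)}{s_\lambda}\ge c'T\,2^{k(2s_\lambda)}\lambda .
\]
For large $T$ we may therefore take $m=1+\lfloor c''k_\lambda\rfloor$. This gives
$N(\lambda)\gtrsim m^2/t\gtrsim k_\lambda^2/s_\lambda$.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\Omega=\set{F<0}$ with $F\in\mathcal F$, compactness gives $\rho\asymp1$ and
$\beta_\nu\asymp1$. So $W$ and $\mathcal J$ are bounded. Theorem~\ref{thm:main} and
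Lemma~\ref{lem:IJ} then give
\begin{equation}\label{eq:fixed}
 1+N(\lambda)\asymp\int_\Sigma t_\lambda^{-2}\dd S\asymp1+G_1\qquad(0\le\lambda\le\lambda_0).
\end{equation}
The case $\lambda=0$ is the first assertion.

Suppose that $H(x_0)=0$. The Lipschitz function $r_1\asymp r_0$ vanishes at $x_0$,
and $tH_t\gtrsim t^{m_0+1}$. Hence
$t_\lambda(x)\lesssim\abs{x-x_0}+\lambda^{1/(m_0+1)}$, and
$N(\lambda)\gtrsim\log(1/\lambda)$ for small $\lambda$.

For the upper bound, recall that each zero of $H$ has finite order. Near it there
are coordinates in which some pure derivative of $H$ in each variable is nonzero.
On each coordinate line, $H$ then takes every value a bounded number of times.
Consequently $\int_{\set{h<H\le2h}}\abs{\nabla H}\dd S\lesssim h$. Since $H\ge0$ is
smooth, we also have $\abs{\nabla H}\lesssim\sqrt H$. The set $\set{h<H\le2h}$
therefore contributes $O(\min\set{h^{-1/2},h/\lambda})$ to $G_1$. Summing over
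dyadic $h$ gives $N(\lambda)\lesssim\lambda^{-1/3}$. The two bounds on
$N(\lambda)$ give those on $\lambda_j^-$.
\end{proof}

\begin{example}\label{ex:points}
Let $4\le a\le b$ be even integers, let $0\le\eps\le1$, and put
\[
 \Omega=\set{x_1^a+x_2^b+x_3^2+\eps(x_1^2+x_2^2)<1}.
\]
Away from the poles $H\asymp1$. Near them
$H\asymp\eps+x_1^{a-2}+x_2^{b-2}$ and $H_t\asymp H+t^{a-2}$, so that
\[
 t_\lambda\asymp\sigma+\abs{x_1}+\abs{x_2}^{(b-2)/(a-2)},\qquad
 \sigma=\eps^{1/(a-2)}+\lambda^{1/(a-1)} .
\]
By~\eqref{eq:fixed}, as $\sigma\to0$,
\[
 N(\lambda)\asymp\log(1/\sigma)\quad\text{if }a=b,\qquad
 N(\lambda)\asymp\sigma^{-(b-a)/(b-2)}\quad\text{if }a<b .
\]
For $\lambda=0$, this counts the negative eigenvalues of a positively curved
surface as $\eps\to0$. For $\eps=0$ and $a=4<b$, we get
$\abs{\lambda_j^-}\asymp j^{-3(b-2)/(b-4)}$. So the exponent $3$ in
Corollary~\ref{cor:main} is optimal. The same computation applies to the
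superellipsoids $(x_1^2+x_2^2)^{a/2}+x_3^a<1$ studied numerically in~\cite{GHS}.
For every even $a\ge4$ it gives $\log(1/\abs{\lambda_j^-})\asymp j$.
\end{example}

\begin{example}\label{ex:flatten}
Let $\Omega_0$ be smooth with positive principal curvatures, and let $\Omega$ be its
image under $\operatorname{diag}(1,1,\eps)$, where $\eps=1/R$. Parametrize $\Sigma$
by $\partial\Omega_0$. In terms of the normal $n$ of $\Omega_0$, put
$\sigma=(\eps^2(n_1^2+n_2^2)+n_3^2)^{1/2}$. The new metric has eigenvalues $1$ and
$\sigma^2$ relative to the old one, and the second fundamental form is multiplied
by $\eps/\sigma$. Thus
\[
 \dd S=\sigma\dd S_0,\qquad H\asymp\eps\sigma^{-3},\qquad
 \abs{\nabla\log H}\lesssim\sigma^{-2},\qquad\rho\asymp\eps\sigma .
\]
For the last estimate, note that $\rho=\eps\sigma$ when $\Omega_0$ is the unit
ball, and that in general $\Omega_0$ lies between two tangent balls of fixed radii.
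It follows that $W+G_1\lesssim\eps^{-2}$ at $\lambda=0$, while
\[
 G_2\asymp\frac1{\eps^2}\int_\eps^1\log^2\frac\sigma\eps\,\frac{\dd\sigma}\sigma
 \asymp\frac1{\eps^2}\log^3\frac1\eps .
\]
Since Theorem~\ref{thm:main} is uniform under affine maps,
\[
 N_-(K^*)\asymp R^2\log^3R\qquad\text{as }R\to\infty .
\]
The lower bound $cR^2$ of~\cite[Corollaries~4.3 and~4.4]{GHS} thus has the correct
power of $R$ and misses exactly three logarithms.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Remarks on the Neumann--Poincar\'e integral
equation}, Pacific J. Math. \textbf{2} (1952), 271--280.

\bibitem{Ahner} J. F. Ahner, \emph{On the eigenvalues of the electrostatic integral
operator, II}, J. Math. Anal. Appl. \textbf{181} (1994), 328--334.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella, \emph{The
stability for the Cauchy problem for elliptic equations}, Inverse Problems
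\textbf{25} (2009), 123004.

\bibitem{AKLM} K. Ando, H. Kang, S. Lee, and Y. Miyanishi, \emph{Spectral structure
of the Neumann--Poincar\'e operator on thin ellipsoids and flat domains},
arXiv:2110.04716.

\bibitem{AKMP} K. Ando, H. Kang, Y. Miyanishi, and M. Putinar, \emph{Spectral
analysis of Neumann--Poincar\'e operator}, arXiv:2003.14387.

\bibitem{BNW} J. Bruna, A. Nagel, and S. Wainger, \emph{Convex hypersurfaces and
Fourier transforms}, Ann. of Math. \textbf{127} (1988), 333--365.

\bibitem{Fef} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math.
Soc. \textbf{9} (1983), 129--206.

\bibitem{GHS} M. Goffeng, J. Helsing, and M. Sundqvist, \emph{Finding geometric
criteria for negative eigenvalues of the Neumann--Poincar\'e operator},
arXiv:2611.09739.

\bibitem{Hahner} P. H\"ahner, \emph{A periodic Faddeev-type solution operator},
J. Differential Equations \textbf{128} (1996), 300--308.

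\bibitem{Hoppe} J. Hoppe, \emph{Surface motions and fluid dynamics},
arXiv:hep-th/9405001.

\bibitem{JKM} Y.-G. Ji, D. Kawagoe, and Y. Miyanishi, \emph{Precise eigenvalue
asymptotics for electrostatic layer potential operators}, arXiv:2611.22269.

\bibitem{KPS} D. Khavinson, M. Putinar, and H. S. Shapiro, \emph{Poincar\'e's
variational problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{185}
(2007), 143--184.

\bibitem{MR} Y. Miyanishi and G. Rozenblum, \emph{Eigenvalues of the
Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry},
St. Petersburg Math. J. \textbf{31} (2020), 371--386.

\bibitem{Nguyen} H.-M. Nguyen, \emph{Limiting absorption principle and
well-posedness for the Helmholtz equation with sign changing coefficients},
arXiv:1507.01730.

\bibitem{Roz} G. V. Rozenblum, \emph{Distribution of the discrete spectrum of
singular differential operators}, Dokl. Akad. Nauk SSSR \textbf{202} (1972),
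1012--1015.

\bibitem{Ward} R. S. Ward, \emph{Linearization of the $SU(\infty)$ Nahm equations},
Phys. Lett. B \textbf{234} (1990), 81--84.

\end{thebibliography}

\end{document}
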